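\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\1{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{Free volume, independent sets, and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \textit{free volume} of an independent set is the number of vertices that can be added to it. Perkins conjectured that among $d$-regular graphs on $n$ vertices, a disjoint union of copies of $K_{d,d}$ maximizes the expected free volume of a random independent set of size $k$, for every $k$. Davies, Jenssen, Perkins, and Roberts made the same conjecture for matchings. We prove both conjectures for every $d$ and all $n\ge n_0(d)$, with no restriction on $k$.

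Equivalently, the union of copies of $K_{d,d}$ maximizes every ratio of consecutive coefficients of the independence polynomial and of the matching polynomial. This strengthens the theorem of Davies, Jenssen, and Perkins that it maximizes the coefficients themselves when $n$ is large.
\end{abstract}

\maketitle

\section{Introduction}

Place $k$ particles at random on the vertices of a graph, conditioned on no two being equal or adjacent. How much room is left for one more?

Call a vertex \textit{covered} by an independent set $I$ if it has a neighbor in $I$, and \textit{free} if it is neither covered nor in $I$. Let $F(I)$ be the number of free vertices, and let $i_k(G)$ be the number of independent sets of size $k$ in $G$. Our question is a question about counting.

\begin{prop}\label{prop:basic}
Let $I$ be a uniformly random independent set of size $k$ in $G$. Then
\[ F_k(G):=\E F(I)=(k+1)\frac{i_{k+1}(G)}{i_k(G)} \, .\]
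\end{prop}

\begin{proof}
Count the pairs $I\subset J$ of independent sets of sizes $k$ and $k+1$ in two ways.
\end{proof}

The repulsion inequality of Perkins \cite{P} compares $F_k(G)$ with the room left by $k$ independently placed particles. He showed that it holds at low densities and can fail at high densities, and he proposed a sharp replacement for regular graphs. Throughout, $d\ge2$, $2d$ divides $n$, and $H=H_{d,n}$ is the disjoint union of $n/(2d)$ copies of $K_{d,d}$.

\begin{defn}\label{def:FV}
A $d$-regular graph $G$ on $n$ vertices satisfies the free volume inequality if $F_k(G)\le F_k(H_{d,n})$ for every $k$ with $i_k(G)>0$.
\end{defn}

The expected number of covered vertices is $n-k-F_k(G)$, so Conjecture 2 of \cite{P} says exactly that this inequality always holds. The analogue for matchings was conjectured by Davies, Jenssen, Perkins, and Roberts \cite{DJPR1,DJPR2}.

These conjectures imply a long line of extremal results. Multiplying the inequalities over $k$ gives Kahn's conjecture \cite{K} that $i_k(G)\le i_k(H)$. For matchings it gives the Upper Matching Conjecture of Friedland, Krop, and Markstr\"om \cite{FKM}. Both of these were proved for large $n$ by Davies, Jenssen, and Perkins \cite{DJP}. The free volume inequality also implies the occupancy theorems of \cite{DJPR1}, and through them the theorem of Kahn \cite{K} and Zhao \cite{Z} on the total number of independent sets. The implications do not reverse, since upper bounds on $i_k$ and $i_{k+1}$ do not control their ratio.

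We will prove the free volume inequality for all large regular graphs, for independent sets (Theorem \ref{thm:ind}) and for matchings (Theorem \ref{thm:match}). This falls short of the full conjectures: the threshold $n_0(d)$ is not explicit, and smaller graphs are not covered. We also do not resolve the other conjecture of \cite{P}, which concerns the fluid phase of hard spheres. We return to both points at the end.

\section{Ratios of coefficients}\label{sec:ratios}

Write $A_k$ for the coefficient of $x^k$ in a polynomial $A$. Call $A$ \textit{positive} if $A_k>0$ for $0\le k\le\deg A$.

\begin{defn}
For positive polynomials $A$ and $B$ we write $A\preceq B$ if $A_{k+1}B_k\le A_kB_{k+1}$ for all $k$. Equivalently, $A_iB_j-A_jB_i\ge0$ for all $i<j$.
\end{defn}

We need three tools for establishing this relation. For a third polynomial with coefficients $c_t$ (zero outside its range), expanding the products gives
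\begin{equation}\label{eq:CB}
(AC)_k(BC)_{k+1}-(AC)_{k+1}(BC)_k=\sum_{i<j}w_{ij}M_{ij} \, ,
\end{equation}
where $C=\sum_t c_tx^t$ and
\[ w_{ij}=A_iB_j-A_jB_i\, ,\qquad M_{ij}=c_{k-i}c_{k+1-j}-c_{k+1-i}c_{k-j} \, .\]
If $C$ is positive with log-concave coefficients then $M_{ij}\ge0$. This gives a classical fact \cite{Kar}.

\begin{lemma}\label{lem:conv}
If $A\preceq B$ and $C$ is positive with log-concave coefficients, then $AC\preceq BC$.
\end{lemma}

The second lemma shows that multiplying by a high power converts an inequality between logarithmic derivatives into the relation $\preceq$. It is in the spirit of results on the coefficients of large powers of polynomials \cite{DA}. Local limit theorems were used in \cite{DJPR2} to compare single coefficients.

\begin{lemma}\label{lem:power}
Let $A$, $B$, $P$ be positive polynomials with $P(0)=1$ and $\deg P=d\ge1$. If $A'/A<B'/B$ on $(0,\infty)$, then $AP^N\preceq BP^N$ for all large $N$.
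\end{lemma}

\begin{proof}
We apply \eqref{eq:CB} with $C=P^N$. The hypothesis says that
\[ W(x):=AB'-A'B=\sum_{i<j}(j-i)w_{ij}x^{i+j-1}>0\qquad\text{for }x>0\, .\]

We first identify the extreme terms of this sum. Let $r$ be the least index with $w_{0r}\ne0$. The vectors $(A_i,B_i)$ with $i<r$ are all multiples of $(A_0,B_0)$, so $w_{ij}=0$ when $j<r$. Hence $(0,r)$ is the only pair with $w_{ij}\neq0$ that minimizes $i+j$, and $W>0$ forces $w_{0r}>0$. Similarly, let $D=\max(\deg A,\deg B)$ and let $s$ be the largest index with $w_{sD}\ne0$. Then $w_{ij}=0$ when $i>s$, the pair $(s,D)$ is the only one with $w_{ij}\neq0$ that maximizes $i+j$, and $w_{sD}>0$.

Suppose that \eqref{eq:CB} is negative along a sequence of pairs $(N,k)$ with $N\to\infty$. Passing to a subsequence, we are in one of three cases.

\textit{Case 1: $k$ is constant.} For fixed $t\geq 0$ we have $c_t\sim(P_1N)^t/t!$. Thus $M_{ij}=0$ for $j>k+1$, and otherwise
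\[ M_{ij}\sim\frac{(j-i)\,(P_1N)^{2k+1-i-j}}{(k+1-i)!\,(k+1-j)!}\, .\]
If $r>k+1$ then \eqref{eq:CB} vanishes. If not, the positive term $(0,r)$ dominates.

\textit{Case 2: $k'=dN-k$ is constant.} For fixed $t\ge0$ we have $c_{dN-t}\sim P_d^N(NP_{d-1}/P_d)^t/t!$. Thus $M_{ij}=0$ for $k'+i<0$, and otherwise
\[ M_{ij}\sim P_d^{2N}\,\frac{(j-i)\,(NP_{d-1}/P_d)^{2k'+i+j-1}}{(k'+i)!\,(k'+j)!}\, .\]
Either \eqref{eq:CB} vanishes or the positive term $(s,D)$ dominates.

\textit{Case 3: $k\to\infty$ and $dN-k\to\infty$.} Choose $\lam>0$ so that $p_t=c_t\lam^t/P(\lam)^N$ has mean $k$. This is the law of a sum of $N$ independent copies of a variable $X$ with $\Pr[X=t]$ proportional to $P_t\lam^t$. Uniformly in $\lam$,
\[ \operatorname{Var}X\asymp\min(\lam,1/\lam)\asymp\sum_t\Pr[X=t]\Pr[X=t+1]\, .\]
So the variance $\sigma^2$ of the sum has order $\min(k,dN-k)$ and tends to infinity. Put $\mathbf e(\theta)=\exp(\sqrt{-1}\,\theta)$ and $\phi(\theta)=\sum_tp_t\mathbf e((t-k)\theta)$. The last display gives $|\phi(\theta)|\le e^{-c\sigma^2\theta^2}$ on $[-\pi,\pi]$, and the central limit theorem for bounded summands gives $\phi(u/\sigma)\to e^{-u^2/2}$. By Fourier inversion and dominated convergence, $p_{k+t}\sim1/(\sqrt{2\pi}\sigma)$ for fixed $t$. In particular
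\begin{equation}\label{eq:llt}
c_{k+1}/c_k\sim1/\lam\, .
\end{equation}
Inverting in two variables and symmetrizing, $p_{k-i}p_{k+1-j}-p_{k+1-i}p_{k-j}$ equals
\[ \frac1{8\pi^2}\iint_{[-\pi,\pi]^2}\phi(\theta)\phi(\theta')\big(\mathbf e(i\theta+j\theta')-\mathbf e(j\theta+i\theta')\big)\big(\mathbf e(-\theta')-\mathbf e(-\theta)\big)\,d\theta\,d\theta'\, .\]
The product of the two brackets is $O((\theta-\theta')^2)$ everywhere, and it is $(1+o(1))(j-i)(\theta-\theta')^2$ as $\theta,\theta'\to0$. The expression is therefore asymptotic to $(j-i)/(2\pi\sigma^4)$. It follows that
\[ M_{ij}=(1+o(1))\,\kappa\,(j-i)\lam^{i+j-1}\, ,\]
where $\kappa>0$ does not depend on $i$ or $j$. Pass to a subsequence on which $\lam\to\lam_0\in[0,\infty]$. If $0<\lam_0<\infty$, then \eqref{eq:CB} equals $\kappa(W(\lam_0)+o(1))>0$. If $\lam_0=0$ the term $(0,r)$ dominates, and if $\lam_0=\infty$ the term $(s,D)$ dominates.

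In each case \eqref{eq:CB} is eventually non-negative, a contradiction.
\end{proof}

The third lemma compares the ratios at low density, including bounded $k$. It plays the role that the cluster expansion for the canonical ensemble plays in \cite{DJP}.

\begin{lemma}\label{lem:series}
For every integer $r\ge0$ and every $K\ge1$ there is $\eps>0$ with the following property. Let $A,B$ be positive polynomials and $n>0$, and write
\[ A'/A=n\sum_{j\ge0}a_jx^j,\qquad B'/B=n\sum_{j\ge0}b_jx^j\, .\]
Suppose that $a_0,b_0\ge1/K$, that $|a_j|,|b_j|\le K^{j+1}$ for all $j$, that $a_j=b_j$ for $j<r$, and that
\[ \tau:=b_r-a_r\ge0\, ,\qquad b_{r+1}-a_{r+1}\ge1/K-K\tau\, .\]
Then $0<A_{k+1}/A_k\le B_{k+1}/B_k$ for $0\le k\le\eps n$.
\end{lemma}

\begin{proof}
Constants $c,C$ depend only on $r$ and $K$. Put $f_k=(k+1)A_{k+1}/(nA_k)$, define $g_k$ from $B$ in the same way, and let $t_j=k(k-1)\cdots(k-j+1)/n^j$. Note that $0\le t_{j+1}\le\eps t_j$. Comparing coefficients in $A'=nA\sum a_jx^j$ gives
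\[ f_k=\sum_{j=0}^ka_jt_j\prod_{i=1}^jf_{k-i}^{-1}\, ,\]
and likewise for $g_k$. For small $\eps$, induction on $k$ shows that $f_k,g_k\in[1/(2K),2K]$.

Subtract the two recurrences and write $\delta_k:=g_k-f_k=S_k+R_k$, where
\[ S_k=\sum_{j=r}^k(b_j-a_j)t_j\prod_{i=1}^jg_{k-i}^{-1}\, ,\qquad |R_k|\le C\eps\max_{i<k}|\delta_i|\, .\]
Let $\omega_k=\tau t_r+t_{r+1}$, which is non-decreasing in $k$. The term $j=r$ of $S_k$ is at least $c\tau t_r$. The term $j=r+1$ is at least $ct_{r+1}-C\eps\tau t_r$. The remaining terms total at most $C\eps t_{r+1}$ in absolute value. Thus, for small $\eps$ and after adjusting the constants, $c\,\omega_k\le S_k\le C\omega_k$. Decreasing $\eps$ once more, induction on $k$ gives $c\,\omega_k/2\le\delta_k\le2C\omega_k$. In particular $\delta_k\ge0$.
\end{proof}

\section{The hard-core model}\label{sec:hardcore}

Let $Z_G(\lam)=\sum_ki_k(G)\lam^k$. The hard-core model at fugacity $\lam$ chooses an independent set $I$ with probability $\lam^{|I|}/Z_G(\lam)$. We have $Z_H=P^{n/(2d)}$ with $P=2(1+\lam)^d-1$, and the expected density of $I$ in $H$ is
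\[ \alpha_d(\lam)=\frac{\lam(1+\lam)^{d-1}}{2(1+\lam)^d-1}\, .\]
This function increases strictly from $0$ to $1/2$.

\begin{theorem}\label{thm:ind}
For every $d\ge2$ there is $n_0(d)$ such that every $d$-regular graph $G$ on $n\ge n_0(d)$ vertices, with $2d\mid n$, satisfies the free volume inequality. That is, $Z_G\preceq Z_{H_{d,n}}$.
\end{theorem}

\begin{cor}\label{cor:ind}
For such $G$, the sequence $i_k(G)/i_k(H)$ is non-increasing for $0\le k\le n/2$. Hence $i_k(G)\le i_k(H)$ for all $k$, and at every fugacity the size of the hard-core independent set in $G$ is stochastically dominated by its size in $H$.
\end{cor}

The bound $i_k(G)\le i_k(H)$ for large $n$ is the theorem of \cite{DJP}. It followed the bounds of \cite{CGT,P,DJPR1} and the result of \cite{DJPR2} for $k\ge\eps n$. The occupancy theorem of \cite{DJPR1} compares the means of the two distributions in Corollary \ref{cor:ind}.

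Call a $d$-regular graph \textit{reduced} if none of its components is $K_{d,d}$. As in \cite{DJPR2,DJP}, we split $G$ into a reduced graph and copies of $K_{d,d}$. The main step is the following.

\begin{prop}\label{prop:ind}
There is $n_1(d)$ such that $Z_G\preceq Z_{H_{d,n}}$ for every reduced $G$ on $n\ge n_1(d)$ vertices.
\end{prop}

One obstacle is that a uniformly random independent set of size $k$ need not resemble the hard-core model at any one fugacity. We will see that it locally resembles the model at the random fugacity $k/F(I)$. We therefore need a local form of the occupancy theorem. The calculation is that of \cite{DJPR1}. Here $N(v)$ is the set of neighbors of $v$ and $N[v]=N(v)\cup\{v\}$.

\begin{lemma}\label{lem:occ}
Let $\lam>0$. Let $(B,\sigma)$ be random, where $B$ is the ball of radius $4$ about a root $v$ in some reduced $d$-regular graph and $\sigma$ is an independent set of $B$. Suppose that:
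\begin{enumerate}
\item[(a)] $\Pr[\sigma=S\cup\{u\}\mid B]=\lam\Pr[\sigma=S\mid B]$ whenever $u\notin S$ is within distance $3$ of $v$ and $S\cup\{u\}$ is independent;
\item[(b)] $\Pr[v\in\sigma]=\alpha$ and $\E|\sigma\cap N(v)|=d\alpha$.
\end{enumerate}
Then $\alpha<\alpha_d(\lam)$.
\end{lemma}

\begin{proof}
Condition on $B$ and $\sigma\setminus N[v]$. Let $Y$ be the graph induced by the vertices of $N(v)$ with no neighbor in $\sigma\setminus N[v]$. By (a), $\sigma\cap N[v]$ is either $\{v\}$ or an independent set of $Y$, with probability proportional to $\lam$ raised to its size. So (b) gives
\begin{equation}\label{eq:two}
\E\frac1{\lam+Z_Y}=\frac\alpha\lam\, ,\qquad\E\frac{Z_Y'}{\lam+Z_Y}=\frac{d\alpha}\lam\, .
\end{equation}
Since $Y$ has at most $d$ vertices, $(t+1)i_{t+1}(Y)\le(d-t)i_t(Y)$. Hence the mean size of a non-empty hard-core independent set of $Y$ is at most its value for $d$ isolated vertices. With $x=1+\lam$ this reads
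\begin{equation}\label{eq:dual}
\lam+Z_Y\ge x+\frac{x^d-1}{dx^{d-1}}Z_Y'\, .
\end{equation}
The case $t=1$ shows that the inequality is strict unless $Y$ has no vertices or consists of $d$ isolated vertices.

Strict inequality occurs with positive probability. Indeed, by (a) we may empty the ball of radius $3$, and then, if we wish, occupy one vertex at distance $2$ from $v$. If $N(v)$ spans an edge, the first step gives a $Y$ with an edge. If not, then since the component of $v$ is not $K_{d,d}$, some vertex at distance $2$ has between $1$ and $d-1$ neighbors in $N(v)$. Occupying it gives a $Y$ with between $1$ and $d-1$ vertices.

Divide \eqref{eq:dual} by $\lam+Z_Y$, take expectations, and use \eqref{eq:two}. We get $1>(\alpha/\lam)(2x^d-1)/x^{d-1}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ind}]
Constants depend only on $d$. We prove $F_k(G)\le F_k(H)$ in three ranges of $k$. The first two ranges fix a small $\eps>0$.

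\medskip\noindent\textit{Low density: $k\le\eps n$.}
Let $T$ and $Q$ denote the numbers of triangles and $4$-cycles. Mayer's formula \cite{SS} states that the coefficient of $\lam^j$ in $\log Z_G$ is
\[ \frac1{j!}\sum_\Gamma(-1)^{e(\Gamma)}\hom(\Gamma,G^\circ)\, ,\]
where $\Gamma$ runs over connected graphs on $\{1,\dots,j\}$ and $G^\circ$ is $G$ with a loop at each vertex. For a tree, $\hom(\Gamma,G^\circ)=n(d+1)^{j-1}$. Up to additive terms of the form $c(d)n$, the triangle has $6T$ homomorphisms and the $4$-cycle has $8Q+24T$. Every other connected graph on four vertices contains a triangle. Its image therefore either contains a triangle of $G$ or is a tree on at most three vertices, so it has $c(d)n+O(T)$ homomorphisms. Since $H$ has no triangles,
\begin{equation}\label{eq:log}
\log Z_H-\log Z_G=T(G)\lam^3+\big(Q(H)-Q(G)+O(T(G))\big)\lam^4+\cdots .
\end{equation}

The number of closed walks of length four from $v$ is $\sum_w|N(v)\cap N(w)|^2\le d^3$. Equality holds only if every term is $0$ or $d^2$, and this forces the component of $v$ to be $K_{d,d}$. The total number of such walks is $8Q+n(2d^2-d)$, so for reduced $G$,
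\begin{equation}\label{eq:C4}
Q(H)-Q(G)\ge n/8\, .
\end{equation}
The polynomials $Z_G$ and $Z_H$ have degree at most $n$ and no zeros with $|\lam|\le1/(e(d+1))$; see \cite{SS}. So the coefficient of $\lam^j$ in their logarithmic derivatives is at most $n(e(d+1))^{j+1}$ in absolute value. By \eqref{eq:log} and \eqref{eq:C4}, Lemma \ref{lem:series} applies with $r=2$ and $\tau=3T(G)/n$, and gives the inequality in this range.

\medskip\noindent\textit{High density: $k\ge(1/2-\eps)n$.}
For an independent set $I$ of size $k$, let $e_0(I)$ be the number of edges with no covered endpoint, and $e_2(I)$ the number with two. Both endpoints of an edge of the first kind are free. Summing degrees over the covered and the uncovered vertices gives
\begin{equation}\label{eq:edges}
F(I)=\frac n2-k+\frac{e_0(I)-e_2(I)}d\, .
\end{equation}
In $H$ we always have $e_2=0$. So it is enough to prove that $\E e_0\le\E e_2$ in $G$.

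Let $uv$ be an edge with both endpoints free. We choose a set $S$ of one or two non-adjacent free vertices, and an edge $f$ whose endpoints are both covered by $I\cup S$, as follows.
\begin{itemize}
\item If a neighbor $w$ of $v$ is covered, take $S=\{u\}$ and $f=vw$. Proceed symmetrically if a neighbor of $u$ is covered.
\item Otherwise all neighbors of $u$ and $v$ are free. If $u$ and $v$ have a common neighbor $w$, take $S=\{w\}$ and $f=uv$.
\item Otherwise, since $G$ is reduced, there are non-adjacent vertices $u'\in N(v)$ and $v'\in N(u)$. Take $S=\{u',v'\}$ and $f=uv$.
\end{itemize}
Let $s=|S|$. Remove from $I\cup S$ any $s$ vertices at distance more than $5$ from $u$. This can be done in at least $\binom{k-C}s$ ways. The result is an independent set $I'$ of size $k$ that covers both endpoints of $f$.

Given $(I',f)$, there are at most $C$ choices for $(uv,S)$, and the removed vertices are free for $I'$. In a regular graph $I'$ covers at least $k$ vertices, so $F(I')\le n-2k\le2\eps n$. Hence
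\[ \E e_0\le C\sum_{s=1}^2\binom{n-2k}s\binom{k-C}s^{-1}\,\E e_2\le\E e_2\]
when $\eps$ is small and $n$ is large.

\medskip\noindent\textit{Intermediate density.}
If the inequality fails in the remaining range for arbitrarily large $n$, there is a sequence of reduced graphs and sizes with
\[ n\to\infty,\qquad k/n\to\alpha\in(0,1/2),\qquad F_k(G)>F_k(H)\, .\]
Define $\lam_\alpha$ by $\alpha_d(\lam_\alpha)=\alpha$. By Proposition \ref{prop:basic} and \eqref{eq:llt}, $F_k(H)/k\to1/\lam_\alpha$.

Let $I$ be a uniformly random independent set of size $k$ in $G$, and let $\ell=F(I)/k$, a bounded random variable. Fix a vertex $v$, let $B$ be its ball of radius $4$, and let $u$ and $S$ be as in Lemma \ref{lem:occ}(a). We claim that for every bounded Lipschitz function $\varphi$,
\begin{equation}\label{eq:swap}
\E\big[\varphi(\ell)\,\ell\,\1_{I\cap B=S\cup\{u\}}\big]=\E\big[\varphi(\ell)\,\1_{I\cap B=S}\big]+O_\varphi(1/k)\, .
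\end{equation}
This is the usual exchange argument for the equivalence of ensembles. Consider vertices $w$ at distance more than $5$ from $v$. The map $I\mapsto I'=(I\setminus\{u\})\cup\{w\}$ is a bijection from the pairs $(I,w)$ with $I\cap B=S\cup\{u\}$ and $w$ free, to the pairs $(I',w)$ with $I'\cap B=S$ and $w\in I'$. Each such $I$ lies in $F(I)-O(1)$ pairs, each such $I'$ lies in $k-O(1)$ pairs, and the map changes $\ell$ by $O(1/k)$. Summing $\varphi(\ell)$ over the pairs and dividing by $k\,i_k(G)$ gives \eqref{eq:swap}.

Now choose $v$ uniformly and independently of $I$, labeling the vertices of $B$ by a rule that depends only on $G$ and $v$. The pair $(B,I\cap B)$ takes boundedly many values, so along a subsequence $(B,I\cap B,\ell)$ converges in distribution. Condition the limit on $\ell$. By \eqref{eq:swap}, for almost every value $\ell>0$, hypothesis (a) of Lemma \ref{lem:occ} holds with $\lam=1/\ell$. Hypothesis (b) also holds, because for each fixed $I$ the averages over $v$ of $\1_{v\in I}$ and $|I\cap N(v)|$ are exactly $k/n$ and $dk/n$.

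The lemma gives $\alpha<\alpha_d(1/\ell)$ when $\ell>0$. So $\ell<1/\lam_\alpha$ almost surely in the limit, and $\lim F_k(G)/k=\E\ell<1/\lam_\alpha$. This contradicts $F_k(G)>F_k(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Write $G$ as the union of a reduced graph $G'$ on $n'$ vertices and $N$ copies of $K_{d,d}$. Then $2d$ divides $n'$, and we may assume $n'>0$. With $A=Z_{G'}$ and $B=Z_{H_{d,n'}}$, we must show that $AP^N\preceq BP^N$.

The coefficients $1,2d,2\binom d2,\dots,2$ of $P$ are log-concave. If $n'\ge n_1$, we apply Proposition \ref{prop:ind} and then apply Lemma \ref{lem:conv} $N$ times.

There are only finitely many $G'$ with $n'<n_1$. For each of them, the hard-core model seen from a uniformly random root satisfies the hypotheses of Lemma \ref{lem:occ}, so $A'/A<B'/B$ on $(0,\infty)$. By Lemma \ref{lem:power}, $AP^N\preceq BP^N$ once $N$ is large, and this is the case once $n$ is large.
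\end{proof}

\section{Matchings}\label{sec:matchings}

Let $m_k(G)$ be the number of matchings with $k$ edges, and let $M_G(\lam)=\sum_km_k(G)\lam^k$. Call a vertex a \textit{monomer} if it is unmatched, and call an edge \textit{free} if both its endpoints are monomers. By Proposition \ref{prop:basic} for the line graph, a uniformly random matching of size $k$ has $(k+1)m_{k+1}/m_k$ free edges on average.

\begin{theorem}\label{thm:match}
For every $d\ge2$ there is $n_0(d)$ such that $M_G\preceq M_{H_{d,n}}$ for every $d$-regular graph $G$ on $n\ge n_0(d)$ vertices with $2d\mid n$. That is, for every $k$, the graph $H_{d,n}$ maximizes the expected number of free edges of a random matching of size $k$.
\end{theorem}

The analogue of Corollary \ref{cor:ind} follows. It contains the Upper Matching Conjecture for large graphs \cite{DJP}, which was preceded by the asymptotic bounds of \cite{CGT,IK,P,DJPR1}.

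The monomer-dimer model chooses a matching $M$ with probability proportional to $\lam^{|M|}$. Write $\mu_G(\lam)=\lam M_G'/M_G$ for its mean size. We use four published results.
\begin{enumerate}
\item[(i)] (Heilmann and Lieb \cite{HL}.) If $G$ is $d$-regular and $n$ is even, then $M_G(\lam)=\prod_{i=1}^{n/2}(1+\gamma_i\lam)$ with $0\le\gamma_i\le4(d-1)$.
\item[(ii)] (Godsil \cite{G}.) The quantity $2\sum_i\gamma_i^j$ equals the sum over vertices $v$ of the number of closed walks of length $2j$ from the root in the tree of self-avoiding paths starting at $v$.
\item[(iii)] (Darroch \cite{D}.) Every mode of a sum of independent Bernoulli variables differs from the mean by less than $1$.
\item[(iv)] (Stability of the occupancy theorem \cite{DJPR1,DJPR2}.) For each $\lam>0$ there is $c(d,\lam)>0$ such that $\mu_G(\lam)/n\le\mu_{K_{d,d}}(\lam)/(2d)-c(d,\lam)$ for every reduced $d$-regular $G$ on $n$ vertices.
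\end{enumerate}
By (i), the functions $\mu_G/n$ are uniformly Lipschitz. So $c(d,\lam)$ can be taken constant on compact subsets of $(0,\infty)$.

The delicate range is that of nearly perfect matchings, because for odd $d$ the clique $K_{d+1}$ ties with $K_{d,d}$ there to first order. The next lemma shows that nothing else does.

\begin{lemma}\label{lem:monomers}
There are $\eta,c>0$, depending only on $d$, with the following property. Let $G$ be a reduced $d$-regular graph on $n$ vertices, with no component $K_{d+1}$ if $d$ is odd. Then at fugacity $1/\eta$ the expected number of monomers is at least $(1+c)\eta n$.
\end{lemma}

\begin{proof}
Let $X$ be the number of monomers. The constants below do not depend on $\eta$, and we may assume $\E X\le2\eta n$. The expected number of free edges is $\eta\,\E|M|\ge\eta(1-2\eta)n/2$. Call a free edge $uv$ \textit{isolated} if there is no other monomer within distance $5$ of $u$ or $v$, and let $L$ be the number of isolated free edges. For a third vertex $w$,
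\[ \Pr[u,v,w\text{ are monomers}]=\eta\Pr[uv\in M,\ w\text{ is a monomer}]\le\eta\Pr[w\text{ is a monomer}]\, .\]
Summing over edges $uv$ and nearby $w$ gives $\E L\ge\eta(1-C\eta)n/2$.

A \textit{shift} of a monomer $u$ replaces a matching edge $xw$, where $x\in N(u)$, by $ux$. It moves the monomer to $w$ and preserves the size of the matching. We claim that the two monomers of an isolated free edge $uv$ can be made non-adjacent by at most two shifts.

Suppose not, and write $x'$ for the partner of $x$ in $M\cup\{uv\}$. Every shift of $u$ lands in $N(v)$, and $v'=u$. Hence $N(u)'=N(v)$. Take $w\in N(v)\setminus\{u\}$, let $x=w'\in N(u)$, and shift $u$ to $w$. After adding the edge $vw$, the new partner map $z\mapsto z''$ agrees with $z\mapsto z'$ except that it pairs $u$ with $x$ and $v$ with $w$. Every shift of $v$ now lands in $N(w)$, so
\[ N(w)=N(v)''\, .\]
If $u$ and $v$ have no common neighbor, then $x\notin N(v)$, and this identity reads $N(w)=N(u)$. It holds for every $w\in N(v)$, so the component is $K_{d,d}$.

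If instead $w$ is a common neighbor, then so is $x$, and the identity reads $N[w]=N[u]$. By symmetry $N[w]=N[v]$. Thus every vertex of $N[u]\setminus\{u,v\}$ is a common neighbor and has the same closed neighborhood, so the component is $K_{d+1}$. It is perfectly matched by $M\cup\{uv\}$, so $d$ is odd. Both outcomes are excluded, which proves the claim.

After these shifts the two monomers are \textit{lonely}, meaning adjacent to no other monomer. Each pair consisting of a matching and a lonely monomer arises in this way at most $C_1$ times, always from matchings of the same weight. So the expected number of lonely monomers is at least $\E L/C_1$. Therefore
\[ \E X\ge(2+1/C_1)\E L\ge\big(1+1/(2C_1)\big)(1-C\eta)\eta n\, ,\]
and the lemma follows by taking $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}]
The coefficients of $M_{K_{d,d}}$ are log-concave by (i), and (iv) supplies the hypothesis of Lemma \ref{lem:power}. So, exactly as in the proof of Theorem \ref{thm:ind}, it is enough to treat reduced graphs $G$ with $n$ large. We may assume that $k<n/2$ and $m_k(G)>0$. Again the first two ranges fix $\eps$.

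\medskip\noindent\textit{Low density: $k\le\eps n$.}
Compare the path tree at $v$ with the infinite $d$-regular tree. They agree to depth $2$. At depth $3$, the path tree lacks two vertices for each triangle through $v$. If there is no triangle within distance $2$ of $v$, then at depth $4$ it lacks two vertices for each $4$-cycle through $v$. By (ii), $\sum\gamma_i$ and $\sum\gamma_i^2$ depend only on $n$ and $d$, while
\[ \sum\gamma_i^3=c_3(d)n-3T,\qquad\sum\gamma_i^4=c_4(d)n-4Q+O(T)\, .\]
The coefficient of $\lam^j$ in $\log M_G$ is $(-1)^{j-1}\sum\gamma_i^j/j$. So \eqref{eq:log} holds with $M$ in place of $Z$. By (i) and \eqref{eq:C4}, Lemma \ref{lem:series} applies with $r=2$.

\medskip\noindent\textit{High density: $j:=n/2-k\le\eps n$.}
If $d$ is odd, let $G_0$ be $G$ with its components $K_{d+1}$ removed. If $d$ is even, let $G_0=G$. In both cases the order $n_*$ of $G_0$ is even.

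We have $m_k=e_k(\gamma)$, where $e_k$ is the elementary symmetric polynomial. By Newton's inequalities, $e_{k+1}/e_k$ is non-decreasing in each variable. We may therefore replace each $\gamma_i$ belonging to $G_0$ by $\max(\gamma_i,\eta)$, with $\eta$ as in Lemma \ref{lem:monomers}. Let $\beta_1,\dots,\beta_{n/2}$ be the reciprocals of the resulting numbers, and let $\beta^H_i$ be the reciprocals of the $\gamma_i$ of $H$. All of these are bounded in terms of $d$. It suffices to prove
\begin{equation}\label{eq:reverse}
\frac{e_j(\beta^H)}{e_{j-1}(\beta^H)}\le\frac{e_j(\beta)}{e_{j-1}(\beta)}\, .
\end{equation}

We compute the first two power sums. For $K_{d,d}$, counting matchings with two and four monomers gives $e_1(\beta)=d$ and $e_2(\beta)=d(d-1)/4$. So its $\beta_i$ have mean $1$ and mean square $(d+1)/2$. For $K_{d+1}$ with $q=(d+1)/2$, the same count gives $e_1(\beta)=q$ and $e_2(\beta)=q(q-1)/6$. So its $\beta_i$ have mean $1$ and mean square $(d+2)/3$. For $G_0$, Lemma \ref{lem:monomers} gives
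\[ \eta\sum_i\frac1{\max(\gamma_i,\eta)}\ge\sum_i\frac\eta{\eta+\gamma_i}=\frac{\E X}2\ge(1+c)\frac{\eta n_*}2\, .\]
Adding up the contributions,
\[ \tau:=\frac1n\Big(\sum\beta_i-\sum\beta_i^H\Big)\ge\frac{cn_*}{2n}\, ,\qquad\frac1n\Big(\sum(\beta^H_i)^2-\sum\beta_i^2\Big)\ge\frac{d-1}{12}-C\frac{n_*}n\, .\]
Thus Lemma \ref{lem:series} applies with $r=0$ to $A=\prod(1+\beta_i^Hx)$ and $B=\prod(1+\beta_ix)$, and it gives \eqref{eq:reverse}.

\medskip\noindent\textit{Intermediate density.}
Choose $\lam$ with $\mu_H(\lam)=k+1$. For large $n$, this $\lam$ lies in a compact subset of $(0,\infty)$ depending only on $d$ and $\eps$. By (iv), $\mu_G(\lam)\le k$ when $n$ is large. By (i), the size of the random matching is a sum of independent Bernoulli variables, and so it has a log-concave law. By (iii), its mode is $k+1$ in $H$ and is at most $k$ in $G$. Therefore
\[ \frac{m_{k+1}(G)}{m_k(G)}\le\frac1\lam\le\frac{m_{k+1}(H)}{m_k(H)}\, .\qedhere\]
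\end{proof}

\section{Conclusions and conjectures}\label{sec:conjectures}

For each degree, Theorems \ref{thm:ind} and \ref{thm:match} leave only finitely many graphs on which the free volume conjectures could fail. We expect that there are none.

For matchings we can say something about every $n$. Run the last step of the proof above with $\mu_H(\lam)=k$, using only the bound $\mu_G\le\mu_H$ of \cite{DJPR1}. This gives
\[ \frac{m_{k+1}(G)}{m_k(G)}\le\frac{m_k(H)}{m_{k-1}(H)}\qquad(1\le k<n/2,\ m_k(G)>0)\, ,\]
which is the conjectured inequality with the index shifted by one.

For independent sets, it may help to prove more. The following statement is closed under deleting vertices and adding edges, which makes it better suited to induction than Definition \ref{def:FV}.

\begin{conj}
Let $G$ be a $d$-regular graph on $n$ vertices with $2d\mid n$. Let $\mathcal F$ be a non-empty family of independent sets of $G$ that is closed under taking subsets. Then $\sum_{I\in\mathcal F}\lam^{|I|}\preceq Z_{H_{d,n}}$.
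\end{conj}

Finally, Conjecture 1 of \cite{P} asserts that the repulsion inequality holds throughout the fluid phase. It would imply a phase transition for hard spheres in dimension $24$. A transition is now known in the hyperbolic plane \cite{BMP}, but the Euclidean problem remains open, and the arguments here do not bear on it.

\end{document}
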